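\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ga}{\gamma}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Higher order Kostant operators on coset spaces\\ and their fermionic algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kostant's Dirac operator $D$ for a compact coset $G/H$ squares to the difference of the quadratic Casimirs of $\g$ and $\h$. We extend this formula to Casimirs of every order. For each formal deformation $P$ of the quadratic Casimir there is a deformation $D_P$ of $D$, unique up to conjugation, with $D_P^2=P_\g-P^{\eff}_\h$. Here $P^{\eff}$ is the stationary value of $P$ along $\g/\h$. The first order terms of $D_P$ are ${\rm rank}\,\g$ fermionic operators, which complete the cocycle operators of de Azc\'arraga and Macfarlane by representation dependent terms. They generate a Clifford algebra, with an explicit metric, on the Dirac cohomology of any representation with an infinitesimal character, unitary or not. For finite dimensional representations they account for the whole degeneracy of the solutions of the Kostant equation, and their product gives the chirality. Some restriction to solutions is necessary: for a simple group of rank at least two, the anticommutators of these operators cannot all be Casimirs.
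\end{abstract}

\section{Introduction}

Let $G$ be a compact connected Lie group of rank $l$, and $H$ a closed connected subgroup of rank $l-\nu$. An invariant metric $(\;,\,)$ identifies the complexified Lie algebra $\g$ with its dual and splits it orthogonally, $\g=\h\oplus\p$. In an adapted orthonormal basis of hermitian generators,
\begin{equation}
[X_a,X_b]=iC_{abc}X_c\;,\qquad \{\ga_a,\ga_b\}=2\delta_{ab}\;.
\end{equation}
There is one Dirac matrix for each direction of $\p$, and we put $\ga(u)=u_a\ga_a$. The total generators of $\h$ and Kostant's Dirac operator are
\begin{equation}
J_a=X_a-\tfrac i4C_{abc}\ga_b\ga_c\;,\qquad
D=\ga_aX_a-\tfrac i{12}C_{abc}\ga_a\ga_b\ga_c\;.
\end{equation}
For an invariant polynomial $P(x)$ on $\g$, let $P_\g$ be the Casimir operator with eigenvalue $P(\lambda+\rho)$ on the representation of highest weight $\lambda$, where $\rho$ is the Weyl vector. For an invariant polynomial $F(y)$ on $\h$, let $F_\h$ be built in the same way from the $J_a$. Kostant's formula \cite{K99} then reads
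\begin{equation}\label{kostant}
D^2=(|x|^2)_\g-(|y|^2)_\h\;.
\end{equation}
Our aim is to find what replaces (\ref{kostant}) for the higher Casimirs, and what it implies for the solutions of $D\psi=0$.

The question comes from de Azc\'arraga and Macfarlane \cite{AM}. They studied $\dim\g$ Majorana fermions in the adjoint representation, whose Fock space consists of $2^{[l/2]}$ copies of the irreducible representation of highest weight $\rho$. Each primitive invariant $p_i$, of degree $m_i$, gives a cocycle and hence a fermionic operator $K_{2m_i-1}$. For $su(3)$ and $su(5)$ they showed that these operators anticommute and multiply to the chirality. They left open the extension to cosets, and to full operators containing the $X_a$. We treat both together.

Our principal result (Sec.~3) is the identity
\begin{equation}\label{main}
D_P^2=P_\g-P^{\eff}_\h\;,\qquad
P^{\eff}(y)=\mathop{\rm stat}_{u\in\p}\,P(y+u)\;.
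\end{equation}
It holds for any formal deformation $P$ of $|x|^2$ by invariant polynomials, and `stat' denotes the stationary value. No other Casimir of $\h$ can stand on the right hand side. Thus the coset directions are eliminated by a classical rule, without quantum corrections.

In Sec.~4 we expand (\ref{main}) to second order. This produces $l$ odd operators $Q_i$ that act on the Dirac cohomology of any representation with an infinitesimal character. They obey there a Clifford algebra whose metric is given by the gradients of the $p_i$ along $\p$. In particular, for a symmetric pair all multiplicities in Dirac cohomology are divisible by $2^{[\nu/2]}$. In Sec.~5 we show, for every simple $\g$ of rank at least two and $H$ trivial, that the $Q_i$ cannot close on Casimirs as operators. Sec.~6 treats finite dimensional representations and the chirality. The statements of \cite{AM} reappear there as the case of the coset $(G\times G)/G$ and the trivial representation.

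The purely fermionic part of this subject is well developed. Kostant \cite{K97} proved that the cocycles of any semisimple $\g$ generate the invariants of its Clifford algebra, and satisfy Clifford relations. Their action on highest weight states was determined in \cite{Baz,Rohr2,AMo,Jos}. Calvert, Grizelj, Krutov and Pand\v zi\'c \cite{CGKP} extended these results to symmetric pairs other than $(E_6,Sp(8))$. All this concerns operators on the spinors alone, i.e.\ the trivial representation.

For the full operators, the part of (\ref{main}) linear in the deformation is Vogan's conjecture, proved in \cite{HP,K03,AMe}, and we build on it. The closest precedent for the second order is due to Rohr \cite{Rohr1}. For $H$ trivial, he observed that the first order operators generate a Clifford algebra modulo Casimirs and exact terms. The families of \cite{FHT,Sch} perturb $D$ in a different way, for instance by a term $\ga(\xi)$. To our knowledge, (\ref{main}) beyond first order, its consequences for arbitrary cosets and representations, and the obstruction of Sec.~5 are new.

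\section{The operator algebra $\cA$}

Let $\cA$ be the commutant of the $J_a$ in $U(\g)\otimes Cl(\p)$, with parity given by the number of Dirac matrices. It contains $D$, and all $P_\g$ and $F_\h$ are central in it. By (\ref{kostant}), the graded commutator $dA=[D,A\}$ squares to zero. We use Vogan's conjecture in the form proved in \cite[Theorem D]{AMe}:
\begin{equation}\label{vogan}
\ker d=\{F_\h:\ F\ \mbox{an invariant polynomial on}\ \h\}\oplus{\rm im}\,d\;.
\end{equation}
In particular, odd cocycles are exact. If a compact connected subgroup of $G$ commutes with $H$, averaging shows that (\ref{vogan}) also holds among its invariants.

Give the $\ga_a$ weight one and the $X_a$ weight two. Graded commutators lower the total weight by two, so $d$ raises it by at most one. \emph{A cocycle of weight at most $w$ equals $F_\h+dA$, with $A$ of weight at most $w-1$.} Indeed, on the terms of highest order in $X$, $d$ acts as the Koszul differential $2x_a\,\partial/\partial\ga_a$, summed over $\p$. Its cohomology consists of the invariant polynomials on $\h$, and its standard homotopy trades one $x$ for one $\ga$. Subtracting a suitable $F_\h+dA$ therefore lowers the order in $X$ without raising the weight, and the claim follows by induction.

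Fix maximal tori $T_H\subset T$, and write $\ft=\ft_H\oplus\fa$ orthogonally. Then $\fa\subset\p$ and $\dim\fa=\nu$. Let $\xi\in\ft$ be a hermitian element that either lies in $\ft_H$ or commutes with $\h$. The sign of $\ad\xi$ decomposes $\g=\g^-\oplus\g^0\oplus\g^+$, and likewise $\h$ and $\p$.

Take a $\xi$-invariant operator, move $\g^-$ and $\ga(\p^-)$ to the left and $\g^+$ and $\ga(\p^+)$ to the right, and discard all terms that contain such factors. This is the Harish-Chandra homomorphism into $U(\g^0)\otimes Cl(\p^0)$. We denote by $\kappa$ its composition with the shift
\[
X\mapsto X-\tfrac12\tr(\ad X|_{\g^+})\;,\qquad X\in\g^0\;.
\]
The following lemma is essentially contained in \cite[Sec.~2]{K03}.

\begin{lemma}
The homomorphism $\kappa$ sends $P_\g$, $F_\h$ and $D$ to the corresponding operators of the pair $(\g^0,\h^0)$, the polynomials $P$ and $F$ being restricted.
\end{lemma}

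\noindent{\it Proof.}
For $P_\g$ this is the usual Harish-Chandra shift.

For $y\in\h^0$, normal ordering adds $\frac12\tr(\ad y|_{\p^+})$ to the spin part of $J(y)$. Hence $\kappa J(y)=J^0(y)-\frac12\tr(\ad y|_{\h^+})$. Terms ending in $J(\h^+)$ are discarded, so the same argument applies to $F_\h$.

The cubic term of $D$ becomes that of $\p^0$ plus $\frac12\ga_a\sum_j([X_a,e_j],f_j)$. Here $a$ runs over $\p^0$, and $e_j,f_j$ are dual bases of $\p^+$ and $\p^-$. Since $\ad X_a$ maps $\h^+$ into $\p^+$, the sum over $j$ is the trace of $\ad X_a$ on all of $\g^+$. The extra term therefore cancels the shift of $\ga_aX_a$. \hfill$\square$

\medskip
We also need an elementary interpolation property of the Weyl group $W$. \emph{A finite Taylor expansion at a point of $\ft$, invariant under the stabiliser of that point, is the expansion of a $W$-invariant polynomial.} To see this, take a polynomial with that expansion which vanishes to high order at the other points of the orbit, sum it over $W$, and normalise.

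\section{The operator $D_P$}

\subsection{The effective Casimir}

Let $P(x)=|x|^2+O(t)$ be a formal power series in finitely many parameters $t$, whose coefficients are invariant polynomials on $\g$. Write $\nabla_\p$ for the component of the gradient along $\p$. For $y\in\h$, the equation $\nabla_\p P(y+u)=0$ has the form $2u=O(t)$. Iteration gives a unique solution $u_*(y)\in\p$, a power series in $t$ with polynomial coefficients. We define
\begin{equation}
P^{\eff}(y)=P(y+u_*(y))\;,
\end{equation}
which is $H$-invariant by uniqueness. This operation is an instance of Voronov's nonlinear pullback of functions \cite{Vor}.

The gradient of an invariant polynomial at a point of $\ft$ lies in $\ft$. For $y\in\ft_H$ the iteration therefore stays in $\fa$, and $P^{\eff}$ may be computed from the abelian pair $(\ft,\ft_H)$.

\begin{theorem}\label{T1}
There is an odd power series $D_P=D+O(t)$, with coefficients in $\cA$, such that
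\[
D_P^2=P_\g-P^{\eff}_\h\;.
\]
Conversely, let $D'=D+O(t)$ be an odd series in $\cA$ with $D'^2=P_\g-F_\h$, for some series $F$ of invariant polynomials on $\h$. Then $F=P^{\eff}$, and $D'=UD_PU^{-1}$ for an even series $U=1+O(t)$ in $\cA$.
\end{theorem}

\subsection{The case of $SU(3)/SO(3)$}

Here $\ft_H$ and $\fa$ consist of the matrices ${\rm diag}(y,0,-y)$ and ${\rm diag}(u,-2u,u)$. Deforming by the cubic invariant, we have on $\ft$
\[
P=\tr x^2+2t\,\tr x^3=2y^2+6u^2+12t(uy^2-u^3)\;.
\]
The stationary point is $u_*=(1-\sqrt{1+12t^2y^2})/6t$, so that
\begin{equation}
P^{\eff}=4y^2+\frac{1-(1+12t^2y^2)^{3/2}}{9t^2}
=2y^2-6t^2y^4+12t^4y^6-\cdots\;.
\end{equation}
There is no term linear in $t$, because $\tr x^3$ vanishes on $so(3)$. The $t^2$ term will give the square of the fifth order fermionic operator. Since $P^{\eff}$ is not a polynomial in $t$, the series $D_P$ cannot terminate.

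\subsection{The general case}

We prove Theorem \ref{T1} in four steps. Call $(D',F)$ a solution if $D'=D+O(t)$ is odd and $D'^2=P_\g-F_\h$.

\medskip\noindent
{\it Existence.} By (\ref{kostant}) the equation holds at $t=0$. Suppose that
\[
D'^2-P_\g+F_\h=e+O(t^{n+1})\;,
\]
with $e$ homogeneous of degree $n\ge1$ in $t$. The left hand side commutes with $D'$, so $e$ is an even cocycle. By (\ref{vogan}), $e=f_\h+\{D,A\}$ with $A$ odd. Replacing $D'$ by $D'-A$ and $F$ by $F-f$ removes the error at order $n$. Induction gives a solution.

\medskip\noindent
{\it Uniqueness.} Let two solutions agree below order $n$, and let $A$ and $f$ be their differences at order $n$. Then $\{D,A\}=-f_\h$. As the sum in (\ref{vogan}) is direct, $f=0$. So $A$ is an odd cocycle, $A=[D,b]$, and conjugation by $e^b$ makes the two solutions agree to order $n$. The product of these conjugations converges as a power series. Thus $F$ is determined by $P$, and $D'$ is determined up to conjugation.

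\medskip\noindent
{\it Reduction to the torus.} Apply Lemma 1 with $\xi$ generic in $\ft_H$. Then $\h^0=\ft_H$, and $\g^0$ is the centraliser $\fz$ of $\ft_H$. A solution for $(\g,\h)$ is mapped to a solution for $(\fz,\ft_H)$, with the function $F|_{\ft_H}$.

Since $T$ commutes with $T_H$, the existence step for $(\fz,\ft_H)$ can be carried out with $T$-invariant operators. By uniqueness, it leads to the same function $F|_{\ft_H}$. Apply Lemma 1 to this invariant solution, now with $\xi$ regular in $\ft$. We obtain a solution for $(\ft,\ft_H)$, again with the function $F|_{\ft_H}$.

\medskip\noindent
{\it The torus.} For $(\ft,\ft_H)$, the algebra $\cA$ consists of the polynomials in $y\in\ft_H$ and $u\in\fa$ with values in $Cl(\fa)$. Here $D=\ga(u)$, $P_\g=P(y+u)$ and $F_\h=F(y)$. Taylor's formula about the stationary point gives
\begin{equation}
P(y+u)-P^{\eff}(y)=\big(u-u_*,\,M(u-u_*)\big)\;,
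\end{equation}
where $M(y,u)=1+O(t)$ is a symmetric matrix. The binomial series defines $M^{1/2}$, and the operator
\[
\ga\big(M^{1/2}(u-u_*)\big)
\]
is a solution with the function $P^{\eff}$. By uniqueness, $F=P^{\eff}$ on $\ft_H$. Both sides are $H$-invariant, so they agree on $\h$. \hfill$\square$

\section{The fermionic operators $Q_i$}

\subsection{Basic relations}

Let $p_1,\dots,p_l$ be homogeneous generators of the invariants of $\g$, of degrees $m_i$, and take $P=|x|^2+2t_ip_i$. Then $u_*=-t_i\nabla_\p p_i(y)+O(t^2)$, and
\begin{align}
P^{\eff}(y)&=|y|^2+2t_ip_i(y)-t_it_jB_{ij}(y)+O(t^3)\;,\nonumber\\
B_{ij}(y)&=\big(\nabla_\p p_i(y),\nabla_\p p_j(y)\big)\;.
\end{align}
Write $D_P=D+t_iQ_i+t_it_jR_{ij}+\cdots$, with $R_{ij}$ symmetric. Theorem \ref{T1} gives
\begin{align}
\{D,Q_i\}&=2(p_i)_\g-2(p_i)_\h\;,\label{first}\\
\{Q_i,Q_j\}&=2(B_{ij})_\h-2\{D,R_{ij}\}\;.\label{second}
\end{align}
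By (\ref{vogan}), the odd solutions of (\ref{first}) are unique up to terms $[D,b]$. Each of them can be continued to a full series, so (\ref{second}) holds for every choice. For $p_i=|x|^2$ we may take $Q_i=D$.

By Sec.~2, $Q_i$ may be chosen of weight $2m_i-1$. It then has order $m_i-1$ in the $X_a$ and contains at most $2m_i-1$ Dirac matrices. The top weight part of (\ref{first}) is the Chern--Simons equation for $p_i$ in the relative Weil algebra, so the term with $2m_i-1$ Dirac matrices is Cartan's transgression of $p_i$ (see \cite{AMe,CGKP}). For the group manifold this term is a non-zero multiple of $K_{2m_i-1}$. In this sense the $Q_i$ are the full higher order Kostant operators.

\subsection{Action on the solutions}

Let $V$ be any $\g$-module with an infinitesimal character $\Lambda\in\ft$, so that $P_\g=P(\Lambda)$ on $V$. Let $\cS$ be an irreducible module of $Cl(\p)$. Let $E$ be the finite dimensional irreducible $\h$-module of highest weight $\mu-\rho_\h$, where $\rho_\h$ is the Weyl vector of $\h$. The algebra $\cA$ acts on
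\[
\cH={\rm Hom}_\h(E,V\otimes\cS)\;,
\]
with $F_\h=F(\mu)$. On this space we form
\begin{equation}
\cN=\ker D/(\ker D\cap{\rm im}\,D)\;.
\end{equation}
If $V$ is a sum of finite dimensional irreducible $\h$-modules, $\cN$ is the multiplicity space of $E$ in the Dirac cohomology of $V$.

\begin{theorem}\label{T2}
Suppose that $\cN\neq0$, so that $\mu\in W\Lambda$. The $Q_i$ act on $\cN$, independently of the choices made in defining them, and there
\begin{equation}\label{cliff}
\{Q_i,Q_j\}=2\big(\nabla_\p p_i(\mu),\nabla_\p p_j(\mu)\big)\;.
\end{equation}
The rank $k$ of this matrix is the dimension of the projection on $\fa$ of the subspace $\ft^\mu\subset\ft$ fixed by the stabiliser of $\mu$ in $W$. We have $k=\nu$ if $\Lambda$ is regular, and for all $\Lambda$ if $G/H$ is symmetric.

Hence $\cN$ is a module of the Clifford algebra with $k$ generators. Its dimension, if finite, is a multiple of $2^{[k/2]}$.
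\end{theorem}

\noindent{\it Proof.}
On $\cH$, eq.~(\ref{first}) reads $\{D,Q_i\}=2p_i(\Lambda)-2p_i(\mu)$. If one of these numbers is not zero, every element of $\ker D$ lies in ${\rm im}\,D$. So $\cN\ne0$ forces $\mu\in W\Lambda$, which is the familiar consequence of Vogan's conjecture.

Then $D^2=0$ on $\cH$, and the $Q_i$ anticommute with $D$. They therefore act on $\cN$. Any operator $dA$ maps $\ker D$ into ${\rm im}\,D$ and so vanishes on $\cN$. This proves the independence of choices, and turns (\ref{second}) into (\ref{cliff}).

The gradients $\nabla p_i(\mu)$ lie in $\ft^\mu$, and they span it by the interpolation property of Sec.~2. The stabiliser of $\mu$ is generated by reflections, so $\ft^\mu$ is the common kernel of the roots that vanish at $\mu$. Both $\ft^\mu$ and its projection on $\fa$ are thus spanned by hermitian elements, and the metric is non-degenerate on the projection. This gives the rank. Suitable linear combinations of the $Q_i$ are then $k$ anticommuting operators of square one.

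If $\Lambda$ is regular, then $\ft^\mu=\ft$ and $k=\nu$. Suppose instead that $\h$ is the fixed algebra of an involution $\theta$, and let $\alpha$ be a root with $\alpha(\mu)=0$. The element $e_\alpha+\theta e_\alpha$ of $\h$ commutes with $\mu$, which is regular for $\h$. It therefore lies in $\ft_H$, and being a sum of root vectors it vanishes. Thus $\theta\alpha=\alpha$, so $\alpha$ vanishes on $\fa$. It follows that $\fa\subset\ft^\mu$, and again $k=\nu$. \hfill$\square$

\medskip
The theorem applies in particular to the Harish-Chandra modules of a connected real semisimple group with finite centre, $H$ being its maximal compact subgroup. For a unitary module the factor $2^{[\nu/2]}$ is already visible in $\cS$, because $\cN$ is then zero or all of $\cH$. In general $\cN$ is only a subquotient of $\cH$, and the invariants of $Cl(\p)$, which need not preserve $\ker D$, do not act on it. The full operators $Q_i$ do, and they supply the same factor without any assumption of unitarity or irreducibility.

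\section{The case of the group manifold}

Both $D$ and the $K_{2m_i-1}$ have central squares. One might therefore hope to choose the $Q_i$ so that their anticommutators are Casimirs before any restriction to solutions. This fails already for the original operator $D=\ga_aX_a+K_3$.

\begin{theorem}\label{T3}
Let $\g$ be simple of rank $l\ge2$, let $H$ be trivial, and take $p_1=|x|^2$. Let $Q_1=D,Q_2,\dots,Q_l$ be odd $G$-invariant operators, of weights $2m_i-1$, that satisfy (\ref{first}). Then some $\{Q_i,Q_j\}$ is not a Casimir operator of $\g$.
\end{theorem}

We assume the contrary. We first extract a condition on the terms cubic in the Dirac matrices, then reduce it to rank two, and finally exclude the three algebras of rank two.

\subsection{The cubic terms}

The top weight part of $Q_i$ has the form
\[
(v_i(x),\ga)+c_i(x;\ga,\ga,\ga)+\cdots\;,
\]
where $v_i$ and $c_i$ are equivariant polynomial maps from $\g$ to vectors and to three-forms. We rescale all the $c_i$ by one constant, so that $c_1$ is the form $C(u,v,w)=(u,[v,w])$. Root vectors are normalised by $(e_\alpha,e_{-\alpha})=1$.

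At top weight, the part of $\{Q_i,Q_j\}$ quadratic in $\ga$ has two sources. The anticommutators of Dirac matrices give the contraction $\iota_{v_i}c_j+\iota_{v_j}c_i$. The commutators of the $X_a$ give a fixed multiple of the two-form
\[
(u,w)\mapsto\big(x,\,[v_i'u,v_j'w]+[v_j'u,v_i'w]\big)\;,
\]
where $v'$ is the transposed Jacobian of $v$. For $x\in\ft$, equivariance gives $v'e_\alpha=(\alpha(v)/\alpha(x))\,e_\alpha$. The two contributions must cancel, and their relative coefficient is fixed by the case $i=j=1$. Hence
\begin{equation}\label{quad}
c_i(v_j,e_\alpha,e_{-\alpha})+c_j(v_i,e_\alpha,e_{-\alpha})
=2\,\frac{\alpha(v_i)\,\alpha(v_j)}{\alpha(x)}\;,\qquad x\in\ft\;.
\end{equation}

By Kostant's theorem \cite{K63}, the $\nabla p_j$ are a basis, over the invariant polynomials, of the equivariant polynomial maps $\g\to\g$. Write $v_i=\sum_jf_{ij}\nabla p_j$. Eq.~(\ref{first}) gives $(x,v_i)=p_i$, and so $f_{ij}=\delta_{ij}/m_i$ whenever $m_i=m_j$. The matrix $f_{ij}$ is thus triangular with constant non-zero diagonal, and the $v_i$ are also a basis.

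For any invariant polynomial $f$, expand $\nabla f=\sum_i b_iv_i$ and put $c_f=\sum_i b_ic_i$. Eq.~(\ref{quad}) is bilinear over the invariants, so for any two invariants $f$ and $g$
\begin{equation}\label{quadf}
c_f(\nabla g,e_\alpha,e_{-\alpha})+c_g(\nabla f,e_\alpha,e_{-\alpha})
=2\,\frac{\alpha(\nabla f)\,\alpha(\nabla g)}{\alpha(x)}\;.
\end{equation}

\subsection{Reduction to rank two}

Let $l=2$, let $p$ be a second primitive invariant, of degree $m$, and put $c=c_p$. Eq.~(\ref{quadf}) for the pairs $(\frac12|x|^2,p)$ and $(p,p)$ gives
\begin{equation}\label{star}
c(h,e_\alpha,e_{-\alpha})=\pi_\alpha\,\alpha(h)\;,\qquad
\pi_\alpha=\alpha(\nabla p)/\alpha(x)\;,
\end{equation}
for $h=x$ and for $h=\nabla p$. These span $\ft$ at a generic point, so (\ref{star}) holds for all $h\in\ft$. The map $c$ is equivariant and homogeneous of degree $m-2$.

If $l\ge3$, the Dynkin diagram contains two nodes joined by a single line. They define a subalgebra $\fs\cong sl(3)$. Choose $x_0\in\ft$ at which exactly the roots of $\fs$ vanish, and let $y$ be the projection of $x-x_0$ on $\fs$. By interpolation there are invariants $f$ and $g$ that agree on $\ft$, up to fourth order at $x_0$, with $\frac12|y|^2$ and with the cubic invariant $p(y)$ of $\fs$.

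Restrict $c_f$ and $c_g$ to $x=x_0+y$ with $y\in\fs$, and to arguments in $\fs$. Their Taylor coefficients in $y$ are $\fs$-equivariant, so their constant terms are multiples of $C$. In degree one, (\ref{quadf}) for $(f,f)$ and $(f,g)$ shows that these constant terms are $C$ and $0$. Let $c$ be the linear term of $c_g$. The equation for $(f,g)$ in degree two, and that for $(g,g)$ in degree three, give (\ref{star}) for $\fs$.

It remains to show that (\ref{star}) has no equivariant solution of degree $m-2$ for the root systems $A_2$, $B_2$ and $G_2$.

\subsection{The walls}

For roots with $\alpha+\beta+\delta=0$, define a polynomial $\phi_{\alpha,\beta,\delta}$ of degree $m-2$ on $\ft$ by
\[
c(e_\alpha,e_\beta,e_\delta)=\phi_{\alpha,\beta,\delta}\;C(e_\alpha,e_\beta,e_\delta)\;.
\]
It is symmetric in its labels and equivariant under $W$. Since $\exp(s\,\ad e_\delta)x=x-s\,\delta(x)e_\delta$, equivariance of $c$ implies that $e_\delta^{\,j}\cdot c$ is divisible by $\delta(x)^j$ on $\ft$ (cf.~\cite{Broer}). We use this for $j=1$ and $j=2$.

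First evaluate $e_\delta\cdot c$ on $(h,e_\alpha,e_\beta)$. Up to a non-zero constant the result is
\[
\delta(h)\,\phi_{\alpha,\beta,\delta}+\alpha(h)\,\pi_\alpha+\beta(h)\,\pi_\beta\;.
\]
As $h$ is arbitrary,
\begin{equation}\label{wall1}
\phi_{\alpha,\beta,\delta}=\pi_\alpha=\pi_\beta\qquad\mbox{when}\quad\delta(x)=0\;.
\end{equation}

Next suppose that $\beta-\delta$, $\beta$ and $\beta+\delta$ are roots, and put $\phi_+=\phi_{\delta,\beta,-\beta-\delta}$ and $\phi_-=\phi_{\delta,\beta-\delta,-\beta}$. Evaluating $e_\delta^2\cdot c$ on $(h,e_{\beta-\delta},e_{-\beta-\delta})$ gives a non-zero multiple of
\[
(\beta+\delta)(h)\,\pi_{\beta+\delta}+(\beta-\delta)(h)\,\pi_{\beta-\delta}
-2\beta(h)\,\pi_\beta-2\delta(h)(\phi_+-\phi_-)\;.
\]
Taking $\beta(h)=0$ and $\delta(h)=1$, we find
\begin{equation}\label{wall2}
2(\phi_+-\phi_-)\equiv\pi_{\beta+\delta}-\pi_{\beta-\delta}\pmod{\delta(x)^2}\;.
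\end{equation}

\medskip\noindent
{\it The case $A_2$.} Take $p=\frac13\sum x_i^3$, so that $\pi_{x_i-x_j}=x_i+x_j$. The function $\phi$ of the triple $(x_1-x_2,\,x_2-x_3,\,x_3-x_1)$ is linear and invariant under cyclic permutations, hence zero. But on $x_1=x_2$, eq.~(\ref{wall1}) requires $\phi=-x_1$.

\medskip\noindent
{\it The case $B_2$.} Take $p=\frac14(x_1^4+x_2^4)$, so that
\[
\pi_{x_i}=x_i^2\;,\qquad \pi_{x_1\pm x_2}=x_1^2\mp x_1x_2+x_2^2\;.
\]
The function $\phi$ of the triple $(x_1,\,x_2,\,-x_1-x_2)$ is a symmetric quadratic. Eq.~(\ref{wall1}) on $x_1=0$ and on $x_1+x_2=0$ gives $\phi=x_1^2+x_1x_2+x_2^2$. For $\delta=x_1$ and $\beta=x_2$ we have $\phi_\pm=\phi(x_1,\pm x_2)$. Then (\ref{wall2}) reads $4x_1x_2\equiv-2x_1x_2$ modulo $x_1^2$, which is false.

\medskip\noindent
{\it The case $G_2$.} The roots are $\pm x_i$ and $x_i-x_j$, with $x_1+x_2+x_3=0$. Put $\sigma=\sum x_i^2$ and take $p=\frac12(x_1x_2x_3)^2$. For distinct $i,j,k$,
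\[
\pi_{x_i}=x_jx_k\,(x_i^2-\tfrac13\sigma)\;,\qquad \pi_{x_i-x_j}=-x_ix_jx_k^2\;.
\]
The functions $\phi_S$ of $(x_1,x_2,x_3)$ and $\phi_L$ of $(x_1-x_2,\,x_2-x_3,\,x_3-x_1)$ are quartics invariant under cyclic permutations, hence multiples of $\sigma^2$. Eq.~(\ref{wall1}), at $(1,-1,0)$ and at $(1,1,-2)$ respectively, gives
\[
\phi_S=0\;,\qquad\phi_L=\sigma^2/18\;.
\]
The function $\phi_{12}$ of $(x_1-x_2,\,-x_1,\,x_2)$ is symmetric in $x_1$ and $x_2$, so
\[
\phi_{12}=a_0x_3^4+a_1x_3^2x_1x_2+a_2x_1^2x_2^2\;.
\]
Eq.~(\ref{wall1}) on $x_1=0$ and on $x_1=x_2$ gives $a_0=0$ and $4a_1+a_2=2$.

Now evaluate $e_{x_3}\cdot c$ on $(e_{x_1-x_2},e_{-x_1},e_{x_2-x_3})$. There are just two non-zero terms, and for the invariant form $C$ they cancel. Hence $\phi_{12}=\phi_L$ on $x_3=0$, which gives $a_2=\frac29$ and $a_1=\frac49$.

Finally take $\delta=x_3$ and $\beta=x_1$. Then $\phi_+=\phi_S$, while $\phi_-$ is $\phi_{12}$ with $x_2$ and $x_3$ exchanged. Eq.~(\ref{wall2}) reads
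\[
-\tfrac89\,x_1^3x_3\equiv\tfrac43\,x_1^3x_3\pmod{x_3^2}\;,
\]
which is false. This proves Theorem \ref{T3}. \hfill$\square$

\section{The chirality operator and final remarks}

We return to a general coset, and take $V$ finite dimensional and irreducible, with highest weight $\Lambda-\rho$. Now $D$ is hermitian and $\cN=\ker D$. The $\h$-content of this kernel is known \cite{K99,K03,MZ}. We rederive it in order to find the action of the $Q_i$. Let $\ga_*$ be the chirality, the product of all the Dirac matrices of $\p$.

\begin{theorem}\label{T4}
The module $E$ occurs in $\ker D$ exactly when $\mu\in W\Lambda$. Its multiplicity space is then an irreducible module of $Cl(\fa)$, of dimension $2^{[\nu/2]}$, on which
\begin{equation}\label{action}
Q_i=\ga\big(\nabla_\p p_i(\mu)\big)\;.
\end{equation}
The $Q_i$ generate all operators on this space. Up to a phase, their antisymmetrised product there is
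\begin{equation}\label{chir}
Q_{[i_1}\cdots Q_{i_\nu]}
=\det\Big(\frac{\partial p_{i_r}}{\partial u_s}(\mu)\Big)\,\ga_*\;,
\end{equation}
where the $u_s$ are orthonormal coordinates on $\fa$. At least one of these determinants is non-zero.
\end{theorem}

\noindent{\it Proof.}
The condition $\mu\in W\Lambda$ is necessary by Theorem \ref{T2}. If it holds, $\mu$ is regular, and we take $\xi=\mu$ in Lemma 1, with positive roots defined by $\mu$. Then $\g^0=\ft$ and $\p^0=\fa$.

The largest eigenvalue of $J(\mu)$ on $V\otimes\cS$ is attained on $v\otimes\cS_0$. Here $v$ has weight $\mu-\rho$, and $\cS_0$ is the subspace of $\cS$ annihilated by $\ga(\p^+)$, which is an irreducible module of $Cl(\fa)$. The space $v\otimes\cS_0$ is the whole weight space of weight $\mu-\rho_\h$, and it consists of highest weight vectors for $\h$. Hence $\cH\cong\cS_0$.

An element of $\cA$ acts on this space as its image under $\kappa$, evaluated at $y=\mu$ and $u=0$. In particular $D=0$ there. For $q_i=\kappa(Q_i)$, eq.~(\ref{first}) becomes
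\[
\{\ga(u),q_i(y,u)\}=2p_i(y+u)-2p_i(y)\;.
\]
The terms linear in $u$ show that $q_i(y,0)-\ga(\nabla_\p p_i(y))$ anticommutes with all of $\ga(\fa)$. An odd element of $Cl(\fa)$ with this property is zero, which proves (\ref{action}).

Since $\mu$ is regular, the vectors $\nabla_\p p_i(\mu)$ span $\fa$. So the $Q_i$ generate $Cl(\fa)$, and one of the determinants is non-zero. Finally, $\ga_*$ acts on $\cS_0$ as a phase times the product of the Dirac matrices of $\fa$, which gives (\ref{chir}). \hfill$\square$

\medskip
For the coset $(G\times G)/G$ and $V$ trivial, $D$ vanishes and its kernel is the whole Fock space of \cite{AM}. The only possibility is $\mu=(\rho,\rho)$, and we recover the $2^{[l/2]}$ copies of the representation of highest weight $\rho$. Eq.~(\ref{action}) becomes the known expression \cite{Baz} in terms of the gradients $\nabla p_i(\rho)$.

For $su(5)$, orthogonalising these gradients in order of degree gives
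\[
(2,1,0,-1,-2),\quad(2,-1,-2,-1,2),\quad(1,-2,0,2,-1),\quad(1,-4,6,-4,1)\;.
\]
In the Gell-Mann basis the second vector corresponds to
\[
3\ga_3+\tfrac53\sqrt3\,\ga_8+\tfrac13\sqrt6\,\ga_{15}-\sqrt{10}\,\ga_{24}\;.
\]
Up to normalisation, this is the expression for $K_5$ obtained by computer in \cite{AM}. The other three vectors reproduce $K_3$, $K_7$ and $K_9$ in the same way.

For a non-symmetric example, embed $SO(3)$ irreducibly in $SU(5)$, so that $\ft_H$ is spanned by $\rho$ and $\nu=3$. If $V$ has highest weight $(n-1)\rho$, the solutions of the Kostant equation form two copies of the representation of $su(2)$ of dimension $20n$. The full operators of the cubic, quartic and quintic Casimirs, once orthonormalised, act on the two copies as the Pauli matrices.

Two limitations should be noted. The operator $D_P$ is a formal series, and we make no claim about its convergence. Theorems \ref{T2} and \ref{T4} use only its first coefficients, which are ordinary elements of $\cA$. Also, Theorem \ref{T3} concerns $H$ trivial and invariant operators of the natural weights. We have not determined for which other cosets the anticommutators (\ref{second}) can be made central.

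\begin{thebibliography}{99}

\bibitem{AM} J.A. de Azc\'arraga and A.J. Macfarlane, {\it Fermionic realisations of simple Lie algebras and their invariant fermionic operators}, hep-th/0003111.

\bibitem{K99} B. Kostant, {\it A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. {\bf 100} (1999) 447.

\bibitem{K97} B. Kostant, {\it Clifford algebra analogue of the Hopf--Koszul--Samelson theorem, the $\rho$-decomposition $C(\g)={\rm End}\,V_\rho\otimes C(P)$, and the $\g$-module structure of $\wedge\g$}, Adv. Math. {\bf 125} (1997) 275.

\bibitem{Baz} Y. Bazlov, {\it The Harish-Chandra isomorphism for Clifford algebras}, arXiv:0812.2059.

\bibitem{Rohr2} R.P. Rohr, {\it Principal basis in Cartan subalgebra}, J. Lie Theory {\bf 20} (2010) 673.

\bibitem{AMo} A. Alekseev and A. Moreau, {\it On the Kostant conjecture for Clifford algebra}, arXiv:1111.2141.

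\bibitem{Jos} A. Joseph, {\it Analogue Zhelobenko invariants and the Kostant Clifford algebra conjecture}, arXiv:1111.3508.

\bibitem{CGKP} K. Calvert, K. Grizelj, A. Krutov and P. Pand\v zi\'c, {\it Clifford algebra analogue of Cartan's theorem for symmetric pairs}, arXiv:2504.20917.

\bibitem{HP} J.-S. Huang and P. Pand\v zi\'c, {\it Dirac cohomology, unitary representations and a proof of a conjecture of Vogan}, J. Amer. Math. Soc. {\bf 15} (2002) 185.

\bibitem{K03} B. Kostant, {\it Dirac cohomology for the cubic Dirac operator}, math/0208048.

\bibitem{AMe} A. Alekseev and E. Meinrenken, {\it Lie theory and the Chern--Weil homomorphism}, Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005) 303, math/0308135.

\bibitem{Rohr1} R.P. Rohr, {\it Transgression and Clifford algebras}, arXiv:0712.0922.

\bibitem{FHT} D.S. Freed, M.J. Hopkins and C. Teleman, {\it Loop groups and twisted $K$-theory II}, J. Amer. Math. Soc. {\bf 26} (2013) 595.

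\bibitem{Sch} S. Schmidt, {\it Perturbations of Dirac operators}, arXiv:2603.23453.

\bibitem{Vor} Th. Voronov, {\it ``Nonlinear pullbacks'' of functions and $L_\infty$-morphisms for homotopy Poisson structures}, J. Geom. Phys. {\bf 111} (2017) 94.

\bibitem{K63} B. Kostant, {\it Lie group representations on polynomial rings}, Amer. J. Math. {\bf 85} (1963) 327.

\bibitem{Broer} A. Broer, {\it The sum of generalized exponents and Chevalley's restriction theorem for modules of covariants}, Indag. Math. {\bf 6} (1995) 385.

\bibitem{MZ} S. Mehdi and R. Zierau, {\it The Dirac cohomology of a finite dimensional representation}, Proc. Amer. Math. Soc. {\bf 142} (2014) 1507.

\end{thebibliography}

\end{document}
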